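\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\p}{\partial}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{ass}[thm]{Assumption}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{\bf Remark}
\newtheorem{definition}[thm]{\bf Definition}
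\numberwithin{equation}{section}

\title{Non-uniqueness from smooth data for a cross-diffusion system with independent drifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider two populations on the torus of dimension $d\ge2$, driven by a common pressure and by different potentials. For every smooth pressure law with positive derivative, we construct smooth time-dependent potentials and smooth positive initial data for which there are uncountably many solutions. These solutions are $C^\infty$ except on one hyperplane at one instant. They are bounded in $BV$, stay away from vacuum and from segregation, and satisfy the energy balance and all the entropy balances with equality. Hence no entropy condition can make the Cauchy problem well posed in this setting.
\end{abstract}

\section{Introduction}

A model of competing populations is predictive only if the present state and the environment determine the future. For populations which avoid crowding and follow different environmental signals, this is known to fail at sharp interfaces between the species. By analogy with scalar conservation laws, one may hope that an entropy condition repairs the failure. We show that in two or more space dimensions it does not.

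The densities $\rho$ and $\mu$ live on the torus $\T^d=\R^d/\Z^d$ and solve
\begin{align}
\p_t\rho-\dv\big(\rho\nabla f'(\rho+\mu)\big)-\dv(\rho\nabla V)&=0,\label{eq:rho}\\
\p_t\mu-\dv\big(\mu\nabla f'(\rho+\mu)\big)-\dv(\mu\nabla W)&=0.\label{eq:mu}
\end{align}
Here $f'$ is the pressure law and $V,W$ are given smooth functions of time and space. It is convenient to work on the time interval $[-T,T]$, with initial data $\rho_0,\mu_0$ prescribed at $t=-T$.

\medskip
\textbf{Biological relevance.} Models in which all species respond to the gradient of the total density go back to \cite{BT,GP}. The potentials describe preferences which are specific to each species, for nutrients or chemical signals for instance, and they depend on time when the environment does. In our example the populations are mixed everywhere and the signals are weak and smooth. The signals steepen a gradient of composition into a front for a single instant and then spread it again. After this instant the equations no longer determine the pattern which appears along the front.

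\medskip
\textbf{Comparison with the literature.} In one dimension, weak solutions were constructed by Kim and M\'esz\'aros \cite{KM} for ordered data and drifts. M\'esz\'aros and Parker \cite{MP1} treated the logarithmic pressure and Elbar and Santambrogio \cite{ES} fast diffusion, both under the mixing condition $\log(\rho_0/\mu_0)\in BV$. This condition was removed in \cite{MP2}. Skrzeczkowski \cite{Sk} then covered all power laws, and segregated solutions were built in \cite{SS}.

The closest results to ours are those of Carrillo, J\"ungel, Skrzeczkowski and Yao \cite{CJSY} and of Elbar and Parker \cite{EP}. They prove that in one dimension segregated data can give rise both to a segregated and to a mixing solution. In both papers the two solutions are told apart by an entropy inequality, which the vanishing viscosity limit satisfies and the segregated solution violates. The search for a condition which selects one solution is stated as an open problem in \cite{CJSY}. Our solutions are of a different kind: they start from smooth mixed data and no entropy inequality distinguishes them.

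At small scales the system reduces to Otto's relaxation of the incompressible porous media equation \cite{Otto,CFG}, and the instability that we use belongs to that model. Several ideas in the proof are borrowed. Short-wave stability analysis is classical in fluid mechanics \cite{LH}. The passage from instability to non-uniqueness follows \cite{Vi,ABC}, and the use of approximate solutions of high order follows \cite{Gr}. Smooth coefficients which oscillate faster and faster and hand a solution from one frequency to the next appear in counterexamples for linear equations \cite{CJS}. Transfers from high to low frequencies were used for the Navier--Stokes equations in \cite{CP,CDP}. Absorbing the errors of an expansion into smooth external data is the strategy of the blow-up constructions \cite{CMZ,AlBC}.

\medskip
\textbf{Notations and functional settings.} We also write $(\rho_1,\rho_2)=(\rho,\mu)$ and $(V_1,V_2)=(V,W)$. In the symbols $\pm$ and $\mp$ the upper sign refers to $i=1$. We set $S=\rho+\mu$ and define $\Phi$ by $\Phi'(S)=Sf''(S)$. The norm $\|\cdot\|$ is that of $L^2$ in space. The positive constants $c,C$ may change from line to line, and $T$ will be reduced finitely many times.

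\subsection{Main result}

\begin{ass}\label{ass}
The function $f$ belongs to $C^\infty((0,\infty))$ and $f''>0$.
\end{ass}

This includes $\Phi(S)=S^\alpha$ for every $\alpha>0$, that is fast, linear and slow diffusion.

\begin{definition}[Weak solution]
A pair of non-negative functions $\rho_i\in L^\infty((-T,T);L^1(\T^d))$ is a weak solution if $\sqrt{\rho_i}\,\nabla f'(S)\in L^2((-T,T)\times\T^d)$ and, for $i=1,2$ and all $\varphi\in C_c^\infty([-T,T)\times\T^d)$,
$$
\int_{-T}^T\int_{\T^d}\big[-\rho_i\p_t\varphi+\rho_i\nabla(f'(S)+V_i)\cdot\nabla\varphi\big]=\int_{\T^d}\rho_{i,0}\,\varphi(-T,\cdot).
$$
\end{definition}

\begin{thm}[Non-uniqueness]\label{thm:main}
Let $d\ge2$ and let Assumption~\ref{ass} hold. There exist $T>0$, potentials $V,W\in C^\infty([-T,T]\times\T^d)$ and positive data $\rho_0,\mu_0\in C^\infty(\T^d)$ for which \eqref{eq:rho}--\eqref{eq:mu} has an uncountable family of weak solutions with the following properties.
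\begin{enumerate}
\item Each solution is $C^\infty$ outside the set $\{t=0,\ x_1=0\}$.
\item Each solution satisfies $\frac18\le\rho,\mu\le1$ and
$$\sup_{|t|\le T}\big(\|\nabla S\|_{L^\infty}+\|\log(\rho/\mu)\|_{BV}\big)<\infty.$$
\item The difference of two distinct solutions is $C^\infty$ on all of $[-T,T]\times\T^d$. It vanishes for $t\le0$, and it does not vanish identically on any time interval $(0,T')$.
\end{enumerate}
\end{thm}

\begin{corollary}[Failure of selection]\label{cor}
The solutions of Theorem~\ref{thm:main} have two further properties.
\begin{enumerate}
\item[(a)] Let $H,F,G$ be continuous functions of $(t,x,\rho,\mu,\nabla S)$ such that $\p_tH+\dv F=G$ holds wherever $(\rho,\mu)$ is a smooth positive solution. Then they all satisfy this identity in the sense of distributions on $(-T,T)\times\T^d$.
\item[(b)] Each of them is the limit in $C([0,T/2];L^1)$ of smooth positive solutions whose potentials converge to $V,W$ in $C^\infty$. The data of these approximations at $t=0$ converge in $L^1$ to a pair which is the same for the whole family.
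\end{enumerate}
\end{corollary}

\begin{remark}
\begin{itemize}
\item Part (a) applies to the free energy $f(S)+\rho V+\mu W$, to the entropy $\rho\log\rho+\mu\log\mu$, and to all the entropies $S\,h(\rho/S)$ with $h$ smooth. By part (b), the classical solution map has no continuous extension to the totally mixed $BV$ data considered in \cite{MP1,ES}.
\item The potentials vanish to infinite order at $t=0$. By reducing $T$ they can be made as small as we wish in any $C^m$ norm.
\item The construction uses both the second space variable and the time dependence of the potentials. It does not decide the selection problem for $d=1$ or for time-independent potentials. We also make no claim on the vanishing viscosity limit when the data and the potentials are kept fixed.
\end{itemize}
\end{remark}

It is enough to treat $d=2$, since the solutions can be taken independent of the other variables. We write $(x,y)\in\T^2$ and normalize $f'(1)=0$.

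\subsection{Sketch of proof}

Let $q=(\rho-\mu)/S$ and $\ww=\nabla(V-W)/2$. At small scales $S$ is almost constant, $\ww$ depends only on time, and the system is close to
$$
\dv(\nabla\Psi+q\ww)=0,\qquad \p_tq+(q\ww-\nabla\Psi)\cdot\nabla q=0 .
$$
For any functions $s(t)>0$ and $\sigma(t)$, the drift $\ww=(s'/2,\sigma')$ admits the solution $q=x/s(t)$. This is a layer of width $s$ which is sheared by an amount $\sigma$. The linearized equation has the solutions
$$
A(t)\cos\big(\kappa(y+\theta(t)x)\big),\qquad \theta=\frac{\bar\sigma-\sigma}{s},\qquad
\frac{d}{dt}\log\Big(A\sqrt{\frac{s}{1+\theta^2}}\Big)=\frac{s'}{2s}\,\frac{\theta^2}{1+\theta^2},
$$
where $\kappa$ and $\bar\sigma$ are constants. The right-hand side is not an exact derivative. If we compress the layer while $\theta=0$ and expand it while $|\theta|$ is large, the layer returns to its previous state but the wave has grown by a fixed factor. A wave for which $|\theta|$ stays large is almost unchanged.

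We perform infinitely many such cycles, accumulating at $t=0$. Their size tends to zero so fast that the potentials are smooth. Section~\ref{sec:ref} turns this picture into an exact solution. Section~\ref{sec:lin} shows that perturbations grow between the times $t'<t$ at most like $e^{1/t'-1/t}$, up to small losses.

Non-uniqueness requires a perturbation which comes out of zero at essentially this rate. A single wave is not enough, because its wavelength must be shorter than the width of the layer. In Section~\ref{sec:cascade} we use a sequence of wave packets whose frequencies decrease as time increases. Each packet is amplified, and then excites the next one by scattering on a tiny corrugation of the densities. Section~\ref{sec:nonlin} corrects any multiple of this perturbation into an exact solution with the same potentials.

\section{The equations on $S$ and $q$}

For a smooth positive solution we set
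$$
q=\frac{\rho-\mu}{S},\quad \Psi_i=f'(S)+V_i,\quad \Psi=\frac{\Psi_1+\Psi_2}{2},\quad \ww=\frac{\nabla V-\nabla W}{2},\quad \lambda=q\ww-\nabla\Psi .
$$
Then $\rho_i=S(1\pm q)/2$ and $\nabla\Psi_i=\nabla\Psi\pm\ww$. Taking the sum and the difference of \eqref{eq:rho} and \eqref{eq:mu}, we find the equivalent system
\begin{equation}\label{eq:Sq}
\p_tS=\dv(S\nabla\Psi+Sq\ww),\qquad
\p_tq+\lambda\cdot\nabla q=(1-q^2)\frac{\dv(S\ww)}{S}.
\end{equation}
The linearization of \eqref{eq:rho}--\eqref{eq:mu}, with fixed potentials, is the operator
$$
(Lr)_i=\p_tr_i-\dv\big(r_i\nabla\Psi_i+\rho_i\nabla(f''(S)z)\big),\qquad r=(r_1,r_2),\quad z=r_1+r_2 .
$$
The variations of $S$ and $q$ are $z$ and $\eta=(r_1-r_2-qz)/S$. In these variables $Lr=g$ reads
\begin{equation}\label{eq:lin}
\begin{aligned}
\p_tz-\dv\big(\Phi'(S)\nabla z+b_1z+b_2\eta\big)&=g_1+g_2,\\
\p_t\eta+\lambda\cdot\nabla\eta-b_3\cdot\nabla z-b_4\eta-b_5z&=\big(g_1-g_2-q(g_1+g_2)\big)/S,
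\end{aligned}
\end{equation}
where
\begin{gather*}
b_1=\nabla\Psi+q\ww+S\nabla f''(S),\qquad b_2=S\ww,\qquad b_3=f''(S)\nabla q+(1-q^2)\frac{\ww}{S},\\
b_4=-\ww\cdot\nabla q-2q\frac{\dv(S\ww)}{S},\qquad b_5=\nabla f''(S)\cdot\nabla q-(1-q^2)\frac{\ww\cdot\nabla S}{S^2}.
\end{gather*}

\section{The reference solution}\label{sec:ref}

\subsection{Cycles and coordinates}

We write $\tau=1/|t|$, $\tau_j=4^j$ and $t_j=1/\tau_j$. The interval $I_j=[t_{j+1},t_j]$ is called \emph{stage} $j$; note that it comes after stage $j+1$. A \emph{cycle} is an interval of positive times on which $\tau$ runs between two consecutive integers.

Let $(h_1,h_2)$ be a smooth $1$-periodic function of $\tau$ which, during each cycle and as $t$ increases, follows the sides of the unit square monotonically in the order
$$
(0,0)\to(0,1)\to(1,1)\to(1,0)\to(0,0).
$$
Let $\ell$ be a smooth non-increasing function of $\tau$, equal to $\ell_j=e^{-j^2}$ for $\tau_j+j\le\tau\le\tau_{j+1}$, such that all the $\tau$-derivatives of $\log\ell$ of order at least one are bounded. For $t\ne0$ we define
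$$
s=\ell e^{2h_1},\qquad \sigma=200\,\ell\,(1+h_2),\qquad \sigma_j=200\,\ell_j .
$$
Primes on these functions denote derivatives in $t$. We have
\begin{equation}\label{eq:s}
|s^{(n)}|+|\sigma^{(n)}|\le C_n\tau^{2n}s,\qquad s(t')\le e^2s(t)\quad\text{if }|t'|\le|t|.
\end{equation}
Moreover $\log(1/s)$ is comparable to $(\log\tau)^2$. Thus, for every $\eps>0$, any power of $\tau$ is $O(s^{-\eps})$ and any power of $1/s$ is $O(e^{\eps\tau})$.

Let $\chi$ be smooth and $1$-periodic, with $|\chi|\le\frac12$ and $\chi(k)=k$ for $|k|\le\frac14$. The main part of the potentials will be $\pm U$, where
$$
U=\tfrac12s'(t)\chi(x)+\sigma'(t)\chi(y).
$$
Extended by zero at $t=0$, this function is smooth.

Let $J_0$ be smooth, even and $1$-periodic, with integral $1$. We take $J_0=0$ for $|k|\le\frac18$, $J_0=\exp(-1/(|k|-\frac18))$ for $\frac18<|k|\le\frac14$, and $J_0>0$ for $\frac14\le|k|\le\frac12$. For small $t\neq0$ we replace $x$ by the label $k\in\T$ defined by
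$$
x=\int_0^kJ_0+s(t)\chi(k),\qquad J:=\frac{\p x}{\p k}=J_0+s\chi'.
$$
Thus $J=J_0+s$ for $|k|\le\frac14$, and $J\ge c$ for $\frac15\le|k|\le\frac12$. We write $D$ for the time derivative at fixed $(k,y)$, so that
$$
\p_x=J^{-1}\p_k,\qquad \p_t=D-s'\chi(k)J^{-1}\p_k .
$$

Let $\cT$ be the algebra of smooth functions on $\{0<|t|\le T\}\times\T^2$ which, together with all their derivatives with respect to $D,\p_k,\p_y$, are $O(s^{-\eps})$ for every $\eps>0$. We use the classes $s^aJ^n\cT$, an infinite exponent meaning the intersection over all finite ones. From \eqref{eq:s} and $|J_0^{(m)}|\le C_{m,\eps}J_0^{1-\eps}$ we obtain four rules.
\begin{enumerate}
\item[(R1)] The class $s^aJ^n\cT$ is stable under $D,\p_k,\p_y,\p_t$ and is contained in $s^{a-1}J^{n+1}\cT$. The derivative $\p_x$ lowers $n$ by one.
\item[(R2)] Let $a\ge1$ and $n\ge0$. The class is stable under $D^{-1}u=\int_0^tu\,dt'$, the integral being taken at fixed $(k,y)$. On $|k|\le\frac14$, where $J$ is non-decreasing in $|k|$, the operator $\p_x^{-1}u=\int_0^kJu\,dk'$ raises $n$ by one.
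\item[(R3)] An element of $sJ^\infty\cT$, extended by zero at $t=0$, is a smooth function of $(t,x,y)$.
\item[(R4)] If $u_n\in sJ^n\cT$ for $n\ge0$, there is $u$ with $u-\sum_{n<N}u_n\in sJ^N\cT$ for every $N$. The same holds for the classes $s^nJ^\infty\cT$.
\end{enumerate}
The last rule is Borel's lemma. One takes $u=\sum\zeta(J/\eps_n)u_n$, where $\zeta$ is a cut-off equal to $1$ near zero. The cut-offs are bounded in $\cT$ uniformly in $\eps_n$, so the $n$-th term tends to zero in $sJ^{n-1}\cT$ as $\eps_n\to0$, and it suffices to let $\eps_n$ decrease fast enough. In the second case one uses $\zeta(s/\eps_n)$.

We also use the following form of elliptic regularity.
\begin{enumerate}
\item[(E)] Let $\rho\ge\frac18$ and let $e(t,\cdot)$ have zero mean. Let $\psi$ be the solution with zero mean of $\dv(\rho\nabla\psi)=e$. At each time, every space-time derivative of $\psi$ is bounded by the sup norms of finitely many derivatives of $e$, times a polynomial in the sup norms of finitely many derivatives of $\rho$.
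\end{enumerate}

\subsection{Construction}

\begin{proposition}[Reference solution]\label{prop:ref}
For $T$ small, there are potentials $V_i\in C^\infty([-T,T]\times\T^2)$ and a smooth solution of \eqref{eq:rho}--\eqref{eq:mu} on $\{t\ne0\}$ such that
\begin{equation}\label{eq:ref}
q-\chi(k)\in s\cT,\qquad S-1,\ \ \Psi,\ \ \p_x\Psi+\tfrac12s'\chi(k)\in sJ\cT,\qquad \ww-\nabla U\in s^\infty\cT .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: an expansion in powers of $J$.} We work on $|k|\le\frac14$ with $V_i=\pm U$. There $|x|\le\frac14$, so $\ww=(s'/2,w_2)$ with $w_2=\sigma'\chi'(y)$. Let $\mathsf S$ be a smooth function on $\R$, constant near $\pm\infty$ and bounded below by a positive constant, which coincides near $0$ with the inverse of $f'$. To a pair $F\in sJ\cT$, $v\in s\cT$ we associate
$$
q=k+v,\qquad P=\p_x^{-1}\big(F-\tfrac12s'q\big)\in sJ\cT,\qquad S=\mathsf S(P).
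$$
With $\Psi=P$, the first component of $\lambda$ is $s'q-F$, and \eqref{eq:Sq} becomes
\begin{align*}
\p_x(SF)&=\p_tS-\p_y(S\p_yP+Sqw_2),\\
D(Jv)&=F(1+\p_kv)-s'v\,\p_kv+JR,
\end{align*}
where $R=(1-q^2)\dv(S\ww)/S-(qw_2-\p_yP)\p_yv\in s\cT$. We therefore define
\begin{align*}
F^+&=S^{-1}\p_x^{-1}\big(\p_tS-\p_y(S\p_yP+Sqw_2)\big),\\
v^+&=J^{-1}D^{-1}\big(F^+(1+\p_kv)-s'v\,\p_kv+JR\big).
\end{align*}
By (R1) and (R2), $F^+\in sJ\cT$ and $v^+\in s\cT$.

Suppose that $(F,v)$ is changed by an element of $sJ^{n+1}\cT\times sJ^n\cT$. Then $P$ and $S$ change by $sJ^{n+2}\cT$, while $qw_2$ and $R$ change by $sJ^{n+1}\cT$. Hence $F^+$ changes by $sJ^{n+2}\cT$. So does the argument of $D^{-1}$, and $v^+$ changes by $sJ^{n+1}\cT$. The map $(F,v)\mapsto(F^+,v^+)$ thus gains one power of $J$ on differences. Iterating it from $(0,0)$ and applying (R4), we obtain a fixed point modulo $sJ^\infty\cT$.

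We multiply the corresponding $P$ and $v$ by a cut-off in $k$, equal to $1$ for $|k|\le\frac15$ and supported in $|k|<\frac14$. We then set $q=\chi(k)+v$, $S=\mathsf S(P)$ and $\rho_i=S(1\pm q)/2$ on the whole torus. For $T$ small, $P=f'(S)$. For $|k|\ge\frac15$ all the terms of the equations are in $s\cT$ and $J\ge c$. Therefore
$$
e_i:=\p_t\rho_i-\dv\big(\rho_i\nabla(P\pm U)\big)\in sJ^\infty\cT .
$$

\emph{Step 2: an expansion in powers of $s$.} We keep $P$ fixed and write
$$\p_tr-\dv\big(r\nabla(P\pm U)\big)=Dr-M_ir .$$
The operator $M_i$ maps $s^aJ^\infty\cT$ into $s^{a+1}J^\infty\cT$. By (R4) we can sum the series $-\sum_n(D^{-1}M_i)^nD^{-1}e_i$ to an element of $sJ^\infty\cT$, which we add to $\rho_i$. The new errors $e_i$ belong to $s^\infty\cT$.

\emph{Step 3: the potentials.} Let $m_i(t)=\int_0^t\int_{\T^2}e_i\in s^\infty\cT$. Replacing $\rho_i$ by $\rho_i-m_i$ changes the error to $e_i-m_i'+m_i\Delta(P\pm U)$, which has zero mean and lies in $s^\infty\cT$. By (E) it equals $\dv(\rho_i\nabla\psi_i)$ with $\psi_i\in s^\infty\cT$. Hence $\p_t\rho_i=\dv(\rho_i\nabla\Psi_i)$ exactly, with $\Psi_i=P\pm U+\psi_i$. We define $V_i=\Psi_i-f'(\rho_1+\rho_2)$. Steps 2 and 3 changed the densities by $sJ^\infty\cT$, so $V_i\mp U\in sJ^\infty\cT$. By (R3) the potentials are smooth, and \eqref{eq:ref} holds by construction.
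\end{proof}

We call \emph{reference solution} any solution with smooth potentials which satisfies \eqref{eq:ref}. For $T$ small it takes values in $[\frac15,\frac45]$. We record three direct consequences of \eqref{eq:s} and \eqref{eq:ref}. First,
\begin{equation}\label{eq:field}
\p_t+\lambda\cdot\nabla=D+c_1\p_k+\big(\sigma'\chi(k)\chi'(y)+Jc_2\big)\p_y,\qquad c_1,c_2\in s\cT .
\end{equation}
Second, the coefficients of \eqref{eq:lin} satisfy
\begin{equation}\label{eq:coef}
\begin{gathered}
\Phi'(S),\,b_1,\,b_2,\,sb_3,\,b_4,\,b_5\in\cT,\qquad \Phi'(S)\ge c,\\
|b_1|\le C,\qquad |b_2|\le C\tau^2\ell,\qquad |b_3|\le C/\ell,\qquad |b_4|+|\dv\lambda|\le C\tau^2 .
\end{gathered}
\end{equation}
Third, $\p_{xx}\Psi_i+s'\chi'(k)/(2J)$ and the other second derivatives of $\Psi_i$ belong to $s\cT$. Hence
\begin{equation}\label{eq:hess}
\nabla^2\Psi_i\ge-\Big(\frac{(s')_+}{2s}+C\Big)\mathrm{Id}.
\end{equation}

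\section{Estimates on the linearized system}\label{sec:lin}

From now on $t>0$, and $L$ is the linearization at a reference solution. For $0<t'\le t$ we write $\tau'=1/t'$. The notation $u=\cO(e^{-a\tau})$ means that $u$ and each of its space-time derivatives are $O(e^{-(a-\eps)\tau})$ for every $\eps>0$. Powers of $1/s$ are invisible in this notation.

The first estimate gives the correct rate of growth in a weak norm. It is the usual Eulerian computation for the Wasserstein metric, as in \cite{OW}.

\begin{proposition}[Estimate in $H^{-1}$]\label{prop:weak}
If $Lr=0$ and $r_1,r_2$ have zero mean, then
$$
\|r(t)\|_{H^{-1}}\le C\ell(t')^{-1/2}e^{\tau'-\tau}\|r(t')\|_{H^{-1}} .
$$
\end{proposition}

\begin{proof}
Write $r_i=-\dv(\rho_i\nabla\psi_i)$. The quantity $N=\sum_i\int\rho_i|\nabla\psi_i|^2$ is equivalent to $\|r\|_{H^{-1}}^2$, and $N'=\sum_i\int(2\psi_i\p_tr_i-\p_t\rho_i|\nabla\psi_i|^2)$. Integrating by parts,
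\begin{align*}
2\int\psi_i\dv(r_i\nabla\Psi_i)&=-2\int\rho_i\nabla^2\Psi_i\nabla\psi_i\cdot\nabla\psi_i-\int\rho_i\nabla\Psi_i\cdot\nabla|\nabla\psi_i|^2,\\
-\int\p_t\rho_i|\nabla\psi_i|^2&=\int\rho_i\nabla\Psi_i\cdot\nabla|\nabla\psi_i|^2,\\
\sum_i\int\psi_i\dv\big(\rho_i\nabla(f''(S)z)\big)&=-\int f''(S)z^2\le0 .
\end{align*}
By \eqref{eq:hess}, $N'\le((s')_+/s+C)N$. Now $(s')_+/(2s)\le(h_1')_++\ell'/(2\ell)$, and $(h_1')_+$ has integral $1$ on each cycle. Gronwall's lemma concludes the proof.
\end{proof}

In higher norms we accept a larger rate, provided it does not depend on the number of derivatives. Let $Z=(\p_k,\p_y)=(J\p_x,\p_y)$ and $\Lambda=(\tau\ell)^{-2}$, and set
$$
\cE_m=\sum_{|\beta|\le m}\ell^{10|\beta|}\big(\|Z^\beta\eta\|^2+\Lambda\|Z^\beta z\|^2\big),\qquad
\cD_m=\sum_{|\beta|\le m}\ell^{10|\beta|}\Lambda\|\nabla Z^\beta z\|^2 .
$$
The norms are taken with respect to $dx\,dy$. Up to powers of $\ell$, the energy $\cE_m$ is equivalent to $\|r\|_{H^m}^2$.

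\begin{proposition}[Estimate in $H^m$]\label{prop:strong}
There are $c,K>0$ independent of $m$, and times $T_m>0$, such that the solutions of $Lr=0$ satisfy
\begin{equation}\label{eq:energy}
\frac{d}{dt}\cE_m+c\,\cD_m\le\Big(K\tau^2+10m\frac{\ell'}{\ell}\Big)\cE_m\qquad\text{on }(0,T_m].
\end{equation}
Only the form of \eqref{eq:lin} and the properties \eqref{eq:field}--\eqref{eq:coef} are used.
\end{proposition}

\begin{proof}
For small $t$ we have $\ell^{-1}\le\Lambda\le\ell^{-2}$ and $\Lambda'\le2\tau\Lambda$. By \eqref{eq:coef},
$$
\Lambda|b_2|^2\le C\tau^2,\qquad |b_3|^2\le C\tau^2\Lambda,\qquad |b_5|^2\le C\Lambda .
$$
Multiplying the two equations of \eqref{eq:lin} by $\Lambda z$ and $\eta$ and using Young's inequality gives \eqref{eq:energy} for $m=0$.

We now apply $Z^\beta$ to \eqref{eq:lin}. The fields $Z$ commute with $D$ and $\p_y$, and the commutators $[\p_k,\p_x]$ and $[\p_k,\p_t]$ are of the form $b\,\p_x$ with $b\in\cT$. We write $b\,\p_xG=\p_x(bG)-(\p_xb)G$, where $\p_xb\in s^{-1}\cT$, to keep the divergence form. The coefficients of $\p_k,\p_y$ in \eqref{eq:field} belong to $s\cT$. Hence $(Z^\beta z,Z^\beta\eta)$ solves the same system with right-hand sides $\dv G_1+G_2$ and $G_3+G_4$, where
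\begin{align*}
|G_1|+|G_2|+|G_3|&\le C_m\ell^{-2}\sum_{|\beta'|<|\beta|}\big(|\nabla Z^{\beta'}z|+|Z^{\beta'}z|+|Z^{\beta'}\eta|\big),\\
|G_4|&\le C_m\ell^{1/2}\sum_{|\beta'|=|\beta|}|Z^{\beta'}\eta| .
\end{align*}
It follows that $\ell^{10|\beta|}\Lambda\|G_n\|^2\le C_m\ell^4(\cE_m+\cD_m)$ for $n\le3$, and that $\ell^{10|\beta|}\|G_4\|^2\le C_m\ell\,\cE_m$. We repeat the estimate for $m=0$, multiply by $\ell^{10|\beta|}$ and sum over $\beta$. The additional terms are absorbed as soon as $C_m\ell$ is small. The derivative of the weights gives the last term of \eqref{eq:energy}.
\end{proof}

\begin{proposition}[Solving from $t=0$]\label{prop:inverse}
Let $a>1$ and let $g=\cO(e^{-a\tau})$ have zero mean. There is a solution $r=L^{-1}g$ of $Lr=g$, depending linearly on $g$, with zero mean and such that $r=\cO(e^{-a\tau})$.
\end{proposition}

\begin{proof}
Let $\mathcal G(t,t')$ be the propagator of $L$, which is well defined on smooth functions for $0<t'\le t$. By \eqref{eq:energy}, and since the coefficients are smooth on $[T_m,T]$, its norm on $H^m$ is at most $C_m\ell(t')^{-C_m}e^{K\tau'}$. Given $n$ and $\eps$, we choose $m$ with $K(n+1)/(m+1)<\eps$ and interpolate $H^n$ between $H^{-1}$ and $H^m$. With Proposition~\ref{prop:weak} this gives
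$$
\|\mathcal G(t,t')g(t')\|_{H^n}\le Ce^{\tau'-\tau+\eps\tau'}\|g(t')\|_{H^m}\le Ce^{-\tau}e^{-(a-1-2\eps)\tau'} .
$$
For small $\eps$, the integral $r(t)=\int_0^t\mathcal G(t,t')g(t')\,dt'$ converges and is $O(e^{-(a-2\eps)\tau})$ in $H^n$. The time derivatives are estimated from the equation.
\end{proof}

\section{Wave packets and the cascade}\label{sec:cascade}

In this section we build an approximate solution of the linearized system which is larger than $e^{-\tau}$ and whose error is smaller than $e^{-\tau}$.

\begin{proposition}[Cascade]\label{prop:cascade}
There exist a reference solution and a real pair $u$ with zero mean such that
$$
u=\cO(e^{-4\tau/5}),\qquad Lu=\cO(e^{-21\tau/20}),\qquad \|u(t_j)\|_{L^\infty}\ge e^{-\tau_j}\quad\text{for all large }j .
$$
\end{proposition}

We start from the solution of Proposition~\ref{prop:ref}, which will be modified at the end. Only the stages $j\ge j_0$ are used, with $j_0$ large and $T=t_{j_0}$.

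\subsection{Phases and amplification}

In the variables $(k,y)$ the flow of \eqref{eq:field} is defined down to $t=0$ and differs from the identity by $s\cT$. Let $\mathcal U$ be the union of the trajectories which start in $\{|k|,|y|\le\frac1{10}\}$. For $T$ small, on a neighbourhood of $\mathcal U$ we have $|k|,|y|<\frac18$, and therefore
\begin{equation}\label{eq:layer}
J=s,\qquad \ww\in(s'/2,\sigma')+s^\infty\cT,\qquad \nabla q\in(1/s,0)+\cT .
\end{equation}

For a constant $|\bar\sigma|\le\sigma_j$, let $\varphi=\varphi^{\bar\sigma}$ solve $(\p_t+\lambda\cdot\nabla)\varphi=0$ with $\varphi=y+\bar\sigma k$ at $t=0$. Near $\mathcal U$, the field \eqref{eq:field} applied to $y+(\bar\sigma-\sigma)k$ gives $(\bar\sigma-\sigma)c_1+sc_2$. Integrating along trajectories, we see that $\varphi-y-(\bar\sigma-\sigma)k\in s^2\cT$ on $I_j\cup I_{j-1}$, uniformly in $j$ and $\bar\sigma$. Thus
$$
\nabla\varphi\in(\theta,1)+s\cT,\qquad \theta(t)=\frac{\bar\sigma-\sigma}{s},\qquad |\theta|\le C .
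$$
We set $\nn=\nabla\varphi/|\nabla\varphi|$ and
$$
\Gamma=b_4-\frac{(b_2\cdot\nn)(b_3\cdot\nn)}{\Phi'(S)}\in-\ww\cdot\nabla q-(\ww\cdot\nn)(\nabla q\cdot\nn)+s\cT .
$$
By \eqref{eq:layer} and the identity $\sigma'=-(s\theta)'$, we have $\Gamma-\gamma\in s\cT$, where
\begin{equation}\label{eq:gamma}
\gamma(t)=-\frac{s'}{2s}-\frac{\theta\,(s'\theta/2+\sigma')}{s(1+\theta^2)}
=\frac{d}{dt}\log\sqrt{\frac{1+\theta^2}{s}}+\frac{s'}{2s}\,\frac{\theta^2}{1+\theta^2}.
\end{equation}

\begin{proposition}[Selective amplification]\label{prop:gain}
There is $\omega\in[0.99,1]$, independent of $j$, such that for $t'\le t$ in $I_j$,
\begin{align*}
\int_{t'}^t\gamma&=\omega(\tau'-\tau)+O(j)&&\text{if }\bar\sigma=\sigma_j,\\
\Big|\int_{t'}^t\gamma\Big|&\le0.01\,(\tau'-\tau)+O(j)&&\text{if }|\bar\sigma|\le\sigma_j/2 .
\end{align*}
\end{proposition}

\begin{proof}
The integral of $|\gamma|$ over one cycle is bounded. Hence the incomplete cycles and the last $j$ cycles of $I_j$ contribute $O(j)$. On every other cycle $\ell=\ell_j$, so $s$ and $\theta$ return to their initial values and \eqref{eq:gamma} gives
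$$\int\gamma=\int\frac{\theta^2}{1+\theta^2}\,dh_1 .$$
If $\bar\sigma=\sigma_j$, then $\theta=0$ while $h_1$ decreases, and $|\theta|=200e^{-2h_1}\ge10$ while $h_1$ increases. This gives the first claim. If $|\bar\sigma|\le\sigma_j/2$, then $|\theta|\ge100e^{-2}\ge10$ throughout. The contributions of the increase and of the decrease then cancel up to $0.01$.
\end{proof}

\subsection{Wave packets}

The frequencies will be
$$
\kappa_j=\exp(\tau_j/N_j),
$$
where the integers $1\le N_j\le j$ tend to infinity slowly and $N_j\le N_{j+1}\le N_j+1$. Then $\kappa_{j+1}\ge\kappa_j^2$, and $\kappa_{j+1}=e^{o(\tau)}$ on $I_j$.

At step $j$ we perform a fixed number of asymptotic expansions, each of which is stopped when the remainder carries the factor $\kappa_j^{-10N_j}$. We call \emph{symbol} a function supported in $\mathcal U$ whose space-time derivatives of order $m$ are bounded by $e^{Cj^2}$, where $C$ depends on $m$ and on the lengths of the expansions, but not otherwise on $j$ or on the frequencies. The coefficients of $L$, the phases and $\gamma$ obey such bounds, because $1/s\le e^{j^2}$ for $t\ge t_{j+1}$. The letter $\cP$ denotes linear differential operators whose coefficients obey these bounds.

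We let $N_j$ grow so slowly that, for large $j$, all the constants $C$ which occur at step $j$ for $m\le N_j$ are at most $j$. The corresponding derivatives of the symbols are then bounded by $e^{j^3}\le\kappa_j^{1/2}$. Since $\kappa_j^{-10N_j}=e^{-5\tau_{j+1}/2}$, all the remainders are $\cO(e^{-2\tau})$, uniformly in $j$. We call such terms \emph{negligible}. Since $\p_y\varphi\ge\frac12$, repeated integration by parts in $y$ shows that the spatial means of the oscillating functions below are negligible too.

\begin{proposition}[Geometric optics]\label{prop:wkb}
Let $|\bar\sigma|\le\sigma_j$ and $\kappa\ge\kappa_j$, and let $A>0$ solve $A'=\gamma A$. Let $\hat g$ be a pair of symbols, and let $\eta^0$ be a symbol at time $t_{j+1}$. There is a pair of symbols $\hat r$ on $I_j\cup I_{j-1}$ such that $r=Ae^{\ii\kappa\varphi}\hat r$ satisfies
$$
Lr=Ae^{\ii\kappa\varphi}\big(\hat g+\kappa^{-10N_j}\times\text{symbol}\big).
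$$
If $\eta^0=0$ and $\hat g$ vanishes near $t_{j+1}$, then so does $r$. If $\hat g=0$, then $\hat r$ is supported on the trajectories which meet the support of $\eta^0$. In that case, up to terms $\kappa^{-1}Ae^{\ii\kappa\varphi}\times\text{symbol}$,
\begin{equation}\label{eq:polar}
\eta\simeq Ae^{\ii\kappa\varphi}\hat\eta_0,\qquad r_i\simeq\pm\tfrac12S\eta,\qquad \nabla(f''(S)z)\simeq-(\ww\cdot\nn)\,\nn\,\eta,
\end{equation}
where $(\p_t+\lambda\cdot\nabla)\hat\eta_0=(\Gamma-\gamma)\hat\eta_0$ and $\hat\eta_0(t_{j+1})=\eta^0$.
\end{proposition}

\begin{proof}
We insert $z=\kappa^{-1}Ae^{\ii\kappa\varphi}\hat z$ and $\eta=Ae^{\ii\kappa\varphi}\hat\eta$ in \eqref{eq:lin}, and call $\hat g_z,\hat g_\eta$ the two combinations of $\hat g$ which appear there. Since $\varphi$ is transported by $\lambda$, we obtain
\begin{align*}
\Phi'(S)|\nabla\varphi|^2\hat z-\ii(b_2\cdot\nabla\varphi)\hat\eta&=\kappa^{-1}\big(\hat g_z+\cP(\hat z,\hat\eta)\big),\\
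(\p_t+\lambda\cdot\nabla+\gamma-b_4)\hat\eta-\ii(b_3\cdot\nabla\varphi)\hat z&=\hat g_\eta+\kappa^{-1}\cP\hat z .
\end{align*}
The operator on the left can be inverted on symbols. Indeed, the first line gives $\hat z$ in terms of $\hat\eta$. The second then becomes a transport equation for $\hat\eta$, with the operator $\p_t+\lambda\cdot\nabla+\gamma-\Gamma$. This operator differs from $D$ by terms with coefficients in $s\cT$ in the variables $(k,y)$, so solving it preserves the bounds of symbols. We solve the system by successive approximations, with datum $\eta^0$ for the first term and zero for the corrections. Each step gains a factor $\kappa^{-1}$. The statements on supports follow, and \eqref{eq:polar} is the first step together with $\Phi'(S)=Sf''(S)$.
\end{proof}

We choose cut-offs $0\le\zeta_j\le1$ in $\{|k|,|y|<\frac1{10}\}$, equal to $1$ on a fixed neighbourhood of the origin, such that $\zeta_{j+1}=1$ on the support of $\zeta_j$ and the derivatives of order $m$ are $O(j^{2m})$. We transport them from $t=0$ by the flow of \eqref{eq:field}. Proposition~\ref{prop:wkb} with $\bar\sigma=\sigma_j$, $\kappa=\kappa_j$, $\hat g=0$ and $\eta^0=\zeta_j$ gives the \emph{packet}
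$$
u_j=\re\big(A_je^{\ii\kappa_j\varphi_j}\hat r_j\big)\quad\text{on }I_j\cup I_{j-1},\qquad \varphi_j=\varphi^{\sigma_j}.
$$
Its leading amplitude $\hat\eta_{j,0}$ lies between $\zeta_j/2$ and $2\zeta_j$, because $\Gamma-\gamma\in s\cT$. We fix the multiplicative constants by $A_{j_0}(t_{j_0})=1$ and
$$
A_j(t_{j+1})=\delta_jA_{j+1}(t_{j+1}),\qquad \delta_j=e^{-\tau_{j+1}/10}.
$$
By Proposition~\ref{prop:gain},
$$\log A_j(t_j)=\log A_{j+1}(t_{j+1})+\big(3\omega-\tfrac25\big)\tau_j+O(j).$$
Summing over $j$, and using the proposition once more, we get
\begin{equation}\label{eq:A}
\log A_j=-\omega\tau+\tfrac2{15}\tau_j+O(j^2)\qquad\text{on }I_j .
\end{equation}
Since $\sigma_{j+1}\le\sigma_j/2$, the packet $u_{j+1}$ falls under the second case of Proposition~\ref{prop:gain} during stage $j$. The inequalities $\omega-\frac2{15}-0.01>\frac45$ and $\omega-\frac1{30}+\frac1{10}>\frac{21}{20}$ then give
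\begin{gather}
A_j\le Ce^{-4\tau/5},\qquad A_{j+1}\le Ce^{-4\tau_{j+1}/5}\qquad\text{on }I_j,\label{eq:size}\\
\delta_jA_j+\delta_j^2A_{j+1}\le Ce^{-21\tau/20}\qquad\text{on the first cycle of }I_j.\label{eq:second}
\end{gather}

\subsection{Passing from one packet to the next}

In the first cycle of $I_j$, on the first side of the square, we fix an interval $K_j$ on which $h_2'\ge c\tau^2$. We take it at the same position in the cycle for all $j$. On $K_j$ we have $s'=0$ and $\sigma'\ge c\ell_j$, and the slopes $\theta$ of both $\varphi_j$ and $\varphi_{j+1}$ are non-positive. Hence, with $\nn$ associated with $\varphi_{j+1}$ from now on,
\begin{equation}\label{eq:nondeg}
\ww\cdot\nn\ge c\ell_j,\qquad \nn\cdot\nabla\varphi_j\ge c\qquad\text{in }\mathcal U,\text{ for }t\in K_j .
\end{equation}
Let $\vartheta_j(t)$ go from $0$ to $1$ inside $K_j$, with a fixed smooth profile in the variable $\tau$.

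We perturb the densities $\rho_i$ by the corrugations
$$
\xi_i=\frac{\delta_j}{\kappa_j}\re\big(\hat\xi_ie^{\ii\Theta}\big),\qquad \Theta=\kappa_j\varphi_j-\kappa_{j+1}\varphi_{j+1},
$$
where the symbols $\hat\xi_i$ are supported in $\{t\in K_j\}$ and will be chosen below. To first order, the corresponding perturbation $\psi_i$ of $\Psi_i$ must solve
\begin{equation}\label{eq:psi}
\dv(\rho_i\nabla\psi_i)=\p_t\xi_i-\dv(\xi_i\nabla\Psi_i).
\end{equation}
We have $\nabla\Theta=-\kappa_{j+1}(\nabla\varphi_{j+1}+O(\kappa_j^{-1}))$. Dividing repeatedly by $\rho_i|\nabla\Theta|^2$, we solve \eqref{eq:psi} up to a negligible error with
$$
\psi_i=\frac{\delta_j}{\kappa_j\kappa_{j+1}}\re\big(e^{\ii\Theta}\,\cP\hat\xi_i\big).
$$
Since $(\p_t-\nabla\Psi_i\cdot\nabla)\Theta=\mp(1\pm q)\,\ww\cdot\nabla\Theta$ and $\rho_i=S(1\pm q)/2$, we have, up to terms of relative order $\kappa_j^{-1}$,
\begin{equation}\label{eq:polar2}
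\nabla\psi_i\simeq\mp\frac2S(\ww\cdot\nn)\,\nn\,\xi_i .
\end{equation}
To first order, this perturbation changes $L$ into $L-B_j$, where
$$
(B_jr)_i=\dv\Big(r_i\nabla\psi_i+\xi_i\nabla(f''(S)z)+\rho_i\nabla\big(f'''(S)(\xi_1+\xi_2)z\big)\Big).
$$

\begin{proposition}[Transfer]\label{prop:transfer}
There are symbols $\hat\xi_i$ and a real pair $u_j^\sharp$ on $I_j$, vanishing before $K_j$, such that
$$
B_ju_{j+1}-\vartheta_j'u_j-Lu_j^\sharp\quad\text{is negligible.}
$$
Moreover $u_j^\sharp$ and each of its derivatives are $O(e^{-4\tau_{j+1}/5})$ on $I_j$.
\end{proposition}

\begin{proof}
The product of the corrugation with $u_{j+1}$ contains the two phases $\kappa_j\varphi_j$ and $2\kappa_{j+1}\varphi_{j+1}-\kappa_j\varphi_j$.

We begin with the first one. By \eqref{eq:polar} and \eqref{eq:polar2}, the first two fluxes in $B_ju_{j+1}$ are both equal, at leading order, to $-(\ww\cdot\nn)\nn\,\xi_i\eta$. In the third flux $z$ carries a factor $\kappa_{j+1}^{-1}$, so its part with phase $\kappa_j\varphi_j$ has relative order $\kappa_j/\kappa_{j+1}\le\kappa_j^{-1}$. The part of $B_ju_{j+1}$ with this phase is therefore
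$$
\delta_jA_{j+1}\re\Big(e^{\ii\kappa_j\varphi_j}\big(M+\kappa_j^{-1}\cP\big)\hat\xi\Big),\qquad
M=-\ii(\ww\cdot\nn)(\nn\cdot\nabla\varphi_j)\,\hat\eta_{j+1,0}.
$$
It equals $\vartheta_j'u_j$ if
$$
\big(M+\kappa_j^{-1}\cP\big)\hat\xi=\vartheta_j'\,\frac{A_j}{\delta_jA_{j+1}}\,\hat r_j .
$$
The right-hand side is a symbol. On its support $\zeta_{j+1}=1$, so $|M|\ge c\ell_j$ by \eqref{eq:nondeg}. A truncated Neumann series solves this equation up to a negligible error, and it does not enlarge the support.

The second phase equals $\kappa\varphi^{\bar\sigma}$, with
$$
\kappa=2\kappa_{j+1}-\kappa_j,\qquad \bar\sigma=\frac{2\kappa_{j+1}\sigma_{j+1}-\kappa_j\sigma_j}{\kappa},\qquad |\bar\sigma|\le\frac{\sigma_j}{2}.
$$
Let $A$ solve $A'=\gamma A$ for this value of $\bar\sigma$, with $A(t_{j+1})=\kappa_{j+1}\kappa_j^{-1}A_j(t_{j+1})$. The corresponding part of $B_ju_{j+1}$ is $\re(Ae^{\ii\kappa\varphi^{\bar\sigma}}\hat g)$, where $\hat g$ is a symbol supported in $\{t\in K_j\}$. We take for $u_j^\sharp$ the real part of the solution given by Proposition~\ref{prop:wkb} with $\eta^0=0$. By \eqref{eq:A} and the second case of Proposition~\ref{prop:gain},
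$$\log A\le-\big(\omega-\tfrac1{30}-0.01-o(1)\big)\tau_{j+1}\qquad\text{on }I_j,$$
which gives the stated bound.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cascade}]
We first make the corrugated densities an exact solution. On each $K_j$ let $\tilde\rho_i=\rho_i+\xi_i-\int_{\T^2}\xi_i$. By \eqref{eq:psi}, the error
$$\p_t\tilde\rho_i-\dv\big(\tilde\rho_i\nabla(\Psi_i+\psi_i)\big)$$
equals $-\dv(\xi_i\nabla\psi_i)$ up to negligible terms. It is thus $\cO(e^{-\tau/5})$, it has zero mean, and it is supported in $\{t\in K_j\}$. By (E) it equals $\dv(\tilde\rho_i\nabla\psi_i^*)$ with $\psi_i^*=\cO(e^{-\tau/5})$. We set
$$
\tilde\Psi_i=\Psi_i+\psi_i+\psi_i^*,\qquad \tilde V_i=\tilde\Psi_i-f'(\tilde\rho_1+\tilde\rho_2),
$$
and we change nothing outside the intervals $K_j$. Then $\tilde\rho$ solves the system with the potentials $\tilde V_i$. All the changes are $\cO(e^{-\tau/10})$. Hence the new potentials are smooth across $t=0$ and \eqref{eq:ref} still holds, so $\tilde\rho$ is a reference solution. Its linearization $\tilde L$ equals $L$ outside the intervals $K_j$. On $K_j$ it differs from $L-B_j$ by an operator whose coefficients are $\cO(e^{-\tau/5})$, that is of size $\delta_j^2e^{o(\tau)}$.

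Let $\tilde\vartheta_j$ be equal to $1$ before the last cycle of $I_j$ and to $0$ near $t_j$, again with a fixed profile in $\tau$. We define
$$
u=\vartheta_ju_j+\tilde\vartheta_j\big(u_{j+1}+u_j^\sharp\big)\qquad\text{on }I_j .
$$
On both sides of $t_j$ we have $u=u_j$, so $u$ is smooth. By \eqref{eq:size} and Proposition~\ref{prop:transfer}, $u=\cO(e^{-4\tau/5})$. The same proposition gives, up to negligible terms,
$$
\tilde Lu=\tilde\vartheta_j'\big(u_{j+1}+u_j^\sharp\big)-B_j\big(\vartheta_ju_j+u_j^\sharp\big)+(\tilde L-L+B_j)u\qquad\text{on }I_j .
$$
The first term lives where $\tau\le\tau_j+1$, so it is $\cO(e^{-16\tau/5})$. The other two live on $K_j$, where $u_j$ and $u_j^\sharp$ have size $A_je^{o(\tau)}$. They have size $\delta_jA_je^{o(\tau)}$ and $\delta_j^2A_{j+1}e^{o(\tau)}$, with all their derivatives. By \eqref{eq:second} they are $\cO(e^{-21\tau/20})$.

Finally, $e^{\ii\kappa_j\varphi_j}$ takes the value $1$ in the region where $\zeta_j=1$. By \eqref{eq:polar} and \eqref{eq:A},
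$$\|u(t_j)\|_{L^\infty}\ge cA_j(t_j)\ge2e^{-\tau_j}$$
for large $j$. Subtracting from $u$ its mean, which is negligible, ends the proof.
\end{proof}

\section{Nonlinear estimates and compactness}\label{sec:nonlin}

We fix the reference solution of Proposition~\ref{prop:cascade} and denote it by $\bar\rho=(\bar\rho_1,\bar\rho_2)$, with sum $\bar S$ and linearization $L$. The potentials will not be modified any more. The pair $\bar\rho+r$ is a solution if and only if $Lr=Q(r)$, where
$$
Q(r)_i=\dv\big(r_i\nabla\pi+\bar\rho_i\nabla(\pi-f''(\bar S)z)\big),\qquad \pi=f'(\bar S+z)-f'(\bar S),\qquad z=r_1+r_2 .
$$
Only the values of $f$ near $1$ will matter, so we may assume that $f$ is smooth on $\R$. The pair $Q(r)$ has zero mean. Since $Q$ vanishes to second order at zero, for $r,\tilde r=\cO(e^{-4\tau/5})$ we have
\begin{equation}\label{eq:Q}
r-\tilde r=\cO(e^{-a\tau})\quad\Longrightarrow\quad Q(r)-Q(\tilde r)=\cO(e^{-(a+4/5)\tau}).
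\end{equation}

\begin{proposition}[Exact solutions]\label{prop:exact}
For every $\nu\in[0,1]$ there are $T_\nu>0$ and a smooth solution $\bar\rho+r^\nu$ of \eqref{eq:rho}--\eqref{eq:mu} on $(0,T_\nu]$ such that
$$r^\nu=\nu u+\cO(e^{-21\tau/20}).$$
\end{proposition}

\begin{proof}
\emph{Step 1: an approximation of infinite order.} Using Proposition~\ref{prop:inverse}, we set $v_0=0$ and
$$v_{n+1}=L^{-1}\big(Q(\nu u+v_n)-\nu Lu\big).$$
By \eqref{eq:Q} and induction, $v_{n+1}-v_n=\cO(e^{-(21/20+4n/5)\tau})$. We sum these differences with cut-offs in time, as in (R4). This gives $r^*=\nu u+\cO(e^{-21\tau/20})$ such that $Lr^*-Q(r^*)=\cO(e^{-a\tau})$ for every $a$. The variables $(S^*,q^*)$ of $\bar\rho+r^*$ solve \eqref{eq:Sq} up to errors of the same kind, for small $t$.

\emph{Step 2: uniform estimates.} For large $n$, let $(S_n,q_n)$ be the smooth solution of \eqref{eq:Sq} which equals $(S^*,q^*)$ at time $t_n$. We use here the classical local theory. In $H^m$, $m\ge4$, one alternates between the parabolic equation, which gives $S\in C_tH^m\cap L^2_tH^{m+1}$, and the transport equation, which gives $q\in C_tH^m$; compare \cite{DHJ}. The solution exists, and its higher norms are controlled, as long as its $H^4$ norm is bounded and $S$ stays near $1$.

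The difference $(z,\eta)=(S_n-S^*,q_n-q^*)$ solves \eqref{eq:lin} with the coefficients evaluated at $(S^*,q^*)$. These coefficients still satisfy \eqref{eq:field}--\eqref{eq:coef}. The right-hand sides are
$$
\dv R_1+e_1\qquad\text{and}\qquad R_2+R_3\cdot\nabla\eta+e_2,\qquad R_3=\nabla\big(f'(S_n)-f'(S^*)\big)-\eta\ww .
$$
Here $e_1,e_2=\cO(e^{-a\tau})$ for every $a$. The terms $R_1,R_2$ are smooth functions of $(z,\eta,\nabla z)$ which vanish to second order at zero and are affine in $\nabla z$.

Let $m\ge4$ and suppose that $Y=\|(z,\eta)\|_{H^m}\le1$. Since $H^m$ is an algebra,
$$
\|R_1\|_{H^m}+\|R_2\|_{H^m}+Y\|R_3\|_{H^m}\le C\ell^{-C_m}Y\big(Y+\|\nabla z\|_{H^m}\big).
$$
We repeat the proof of Proposition~\ref{prop:strong}. The term $R_3\cdot\nabla Z^\beta\eta$ is integrated by parts, and the commutator $[Z^\beta,R_3\cdot\nabla]\eta$ is bounded in $L^2$ by $C\ell^{-C_m}\|R_3\|_{H^m}Y$. For small $t$ and every $a$ we obtain
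$$
\frac{d}{dt}\cE_m+c\,\cD_m\le\Big((K+1)\tau^2+10m\frac{\ell'}{\ell}\Big)\cE_m+C\ell^{-C_m}\cE_m^{1/2}(\cE_m+\cD_m)+C_{m,a}e^{-a\tau}.
$$
As long as $\cE_m\le e^{-\tau}$ and $t$ is small, we have $Y\le1$ and the cubic term is absorbed. Since $\cE_m(t_n)=0$, Gronwall's lemma then gives
$$
\cE_m(t)\le C_{m,a}\int_0^t\ell(t')^{-10m}e^{(K+2-a)\tau'}dt'\le C_{m,a}'\,e^{-(a-K-3)\tau}\qquad\text{for }a>K+3 .
$$
With $a=K+5$ this improves the assumption $\cE_m\le e^{-\tau}$. By continuity, the estimate holds on an interval $[t_n,T_m']$, with $T_m'>0$ independent of $n$.

\emph{Step 3: the limit.} We take $T_\nu=T_4'$. The solutions exist up to $T_\nu$. For $m>4$ their $H^m$ norms are controlled by Step 2 up to $T_m'$, and by the local theory afterwards, uniformly in $n$. Time derivatives are controlled by the equations. By the Arzel\`a--Ascoli theorem a subsequence converges in $C^\infty_{\rm loc}((0,T_\nu]\times\T^2)$. The limit is a solution, and it differs from $\bar\rho+r^*$ by $\cO(e^{-a\tau})$ for every $a$.
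\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The interval $[0,1]$ is the countable union of the sets $\{\nu:T_\nu\ge1/n\}$. Hence there is $T>0$ such that $T_\nu\ge T$ for uncountably many $\nu$. Having reduced each $T_\nu$ beforehand, we may assume that $|r^\nu|\le\frac1{20}$. We extend $r^\nu$ by zero for $t\le0$, which gives a smooth function on $[-T,T]\times\T^2$, and we consider the pairs $\bar\rho+r^\nu$. They take values in $[\frac18,1]$, they have the same smooth data at $t=-T$, and they solve the system for $t\ne0$.

Near a point with $t=0$ and $x\neq0$, the function $J$ is bounded below and $k$ is a smooth function of $(t,x)$. There the elements of $s\cT$ extend smoothly by zero. By \eqref{eq:ref}, this proves the first property.

For the second one, \eqref{eq:ref} gives $\nabla\bar S\in s\cT$. Moreover $\p_k\bar\rho_i$ and $\p_y\bar\rho_i$ are bounded, and $\int|\p_x\bar\rho_i|\,dx=\int|\p_k\bar\rho_i|\,dk$. Thus the densities are bounded in $BV$, also at $t=0$ by lower semicontinuity, and so is $\log(\rho/\mu)$.

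For the third one, Propositions~\ref{prop:cascade} and~\ref{prop:exact} give, for $\nu\ne\nu'$ and large $j$,
$$
\|r^\nu(t_j)-r^{\nu'}(t_j)\|_{L^\infty}\ge|\nu-\nu'|\,e^{-\tau_j}-Ce^{-1.04\,\tau_j}>0 .
$$

It remains to check the weak formulation. The equations hold classically outside $\{t=x=0\}$, and the densities and the fluxes are bounded. We multiply a test function by a cut-off which vanishes for $t^2+x^2\le\eps^2$ and equals $1$ for $t^2+x^2\ge4\eps^2$. The space-time gradient of this cut-off is $O(\eps)$ in $L^1$, so we can let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
In (a) the functions $H,F,G$ are bounded and the identity holds outside $\{t=x=0\}$, so the same cut-off argument applies. For (b) we use the translates $(\bar\rho+r^\nu)(t+\eps)$ with $\eps>0$. They are smooth solutions on $[0,T/2]$ for the potentials $V_i(t+\eps)$. They converge as $\eps\to0$, because the first two properties in Theorem~\ref{thm:main} imply $\bar\rho+r^\nu\in C([-T,T];L^1)$. Their data converge to $\bar\rho(0)$ for every $\nu$.
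\end{proof}

\end{document}
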